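\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\TT{\mathbf{T}}
\def\BB{\mathbf{B}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bT{\mathbb{T}}
\def\bW{\mathbb{W}}
\def\ind{\mathbf{1}}

\begin{document}

\title[Recovering the law of a random tree]
{Recovering the law of a random tree from the lengths of sampled subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draw a random edge-weighted tree, list its $n$ leaves in uniformly random order, and record the lengths of the subtrees spanned by the initial segments of the list. Evans and Lanoue asked whether the law of this record determines the law of the tree, and Lin showed that it need not. We prove that it always does if the same list is also read backwards. No assumption on the law of the tree is needed. Consequently, forward and backward lengths determine the law of every random measured real tree and characterize convergence in distribution in the Gromov-weak topology. Independent lists are far less informative: for every $\varepsilon>0$ and all large $n$, even $n^{1-\varepsilon}$ independent lists of the leaves of the same tree do not suffice. For trees with bounded integer edge lengths and an outgroup, we show that $O(n)$ independent lists do suffice and that the exponent cannot be lowered uniformly in the bound on the lengths.
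\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Which measurements of length determine the probability distribution of a random tree?

By an \emph{edge-weighted tree} we mean a finite tree with a positive length attached to each edge, considered up to isomorphisms that preserve lengths. Such a tree is \emph{simple} if no vertex has degree two. For a set $S$ of leaves, write $W(S)$ for the total length of the smallest subtree containing $S$. In biology this is the phylogenetic diversity of $S$.

Let $Y_1,\ldots,Y_n$ be a uniformly random ordering of the leaves of a simple tree $\TT$, and put
\[
F_k:=W(\{Y_1,\ldots,Y_k\}).
\]
Evans and Lanoue \cite{EL} call $(F_2,\ldots,F_n)$ the \emph{random length sequence} of $\TT$. We denote its law by $\nu_\TT$. They conjectured that $\nu_\TT$ determines $\TT$, and proved this for ultrametric trees, trees with lengths in general position, caterpillars and regular trees. Greven, Pfaffelhuber and Winter \cite[Theorem 4]{GPW13} had earlier proved the corresponding statement for independent samples from an ultrametric measure space. Lin \cite{LinB} has recently settled the conjecture for all finite trees, using only the three-dimensional marginals of $\nu_\TT$.

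These results concern one fixed tree. In probability and in population genetics the tree is usually random, and each experiment produces a new one. One then observes the mixture $\bE[\nu_\cT]$, where $\cT$ is the random tree. The cut points in Aldous's line-breaking construction of the continuum random tree \cite{Ald} are a rooted example of such an observation. Evans and Lanoue proved that the mixture determines the law of a random regular tree with unit edge lengths, and their list of open problems begins by asking whether this is true in general. Lin \cite[Theorems 5.1 and 5.7]{LinA} showed that it is true for random ultrametric trees but false for arbitrary ones. This leaves the following problem.

\begin{question}\label{q:main}
How many orderings of the leaves must be observed, on each realization of a random tree, for the resulting length sequences to determine its law?
\end{question}

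The answer turns out to depend strongly on how the orderings are coupled. For independent orderings, Question~\ref{q:main} is a case of the identifiability problem for mixtures with grouped samples. There the general bound is $2m-1$ observations per group for a mixture with $m$ components \cite{VS}. That bound is exponential in $n$ even for trees with unit edges, and gives nothing when the edge lengths are continuously distributed.

Two earlier ideas enter our proofs. The first is that a tree can be rebuilt from $2n-3$ suitable distances once its leaves are known to be listed in a planar, or circular, order \cite{Yus,ML}; such orders also minimize the length of a tour of the leaves \cite{SS04}. The second is that rooted trees can be recovered by factoring a polynomial recursively, as in \cite{GM,Bur}.

\subsection{Overview of the main results}
Along with $F_k$, consider the lengths
\[
B_k:=W(\{Y_k,\ldots,Y_n\})
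\]
seen when the same ordering is read backwards. We have $F_1=B_n=0$ and $B_1=F_n$. Call
\[
L:=(F_2,\ldots,F_n;\,B_2,\ldots,B_{n-1})
\]
the \emph{two-sided length sequence}. It has $2n-3$ entries, which is the number of edges of a $3$-valent tree with $n$ leaves. As before, the names of the leaves and the shapes of the subtrees are not observed.

\begin{theorem}\label{thm:two}
Let $n\ge2$, and let $\cT$ be a random simple edge-weighted tree with $n$ leaves and an arbitrary distribution. The law of its two-sided length sequence determines the law of $\cT$.
\end{theorem}

For a fixed tree the probabilities are not even needed.

\begin{theorem}\label{thm:set}
A simple edge-weighted tree is determined by the set of possible values of its two-sided length sequence. It can be read off, by an explicit formula, from any one value that minimizes $\sum_k(F_k+B_k)$.
\end{theorem}

Evans and Lanoue used extremal sequences in a similar way for ultrametric and regular trees. When only finitely many trees are involved, their triangularity argument derives Theorem~\ref{thm:two} from the proof of Theorem~\ref{thm:set}. For general laws it does not, because a triangular system with infinitely many unknowns can have a kernel. The main step in our proof is to rule this out.

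Since Theorem~\ref{thm:two} has no hypotheses on the law, it passes to continuum trees. A \emph{measured real tree} is a complete separable real tree with a Borel probability measure. We regard it as a metric measure space, that is, up to measure-preserving isometries of the support. For a random measured real tree $\cX$, let $L_n(\cX)$ be the two-sided length sequence of $n$ points that are, given $\cX$, independent samples from its measure.

\begin{theorem}\label{thm:real}
Let $\cX,\cX_1,\cX_2,\ldots$ be random measured real trees.
\begin{enumerate}
\item[(a)] The laws of $L_n(\cX)$, $n\ge2$, determine the law of $\cX$.
\item[(b)] $\cX_m$ converges in distribution to $\cX$ in the Gromov-weak topology if and only if $L_n(\cX_m)$ converges in distribution to $L_n(\cX)$ for every $n$.
\end{enumerate}
\end{theorem}

No boundedness, moment or ultrametricity assumption is made. Corollary~\ref{cor:sites} gives a version in which the lengths are seen only through counts of mutations.

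We now turn to independent orderings. For $n\ge3$ and $K\ge2$, let $\bT(n,K)$ be the set of simple trees with $n$ leaves and edge lengths in $\{1,\ldots,K\}$ in which exactly one pendant edge has length $K$. The leaf on that edge is the \emph{outgroup}. Let $d(n,K)$ be the least $d$ with the following property: the law of a random element of $\bT(n,K)$ is always determined by the joint law of the length sequences of $d$ independent uniform orderings of its leaves.

\begin{theorem}\label{thm:indep}
\begin{enumerate}
\item[(a)] For all $n\ge3$ and $K\ge2$, we have $d(n,K)\le 4Kn\log_2(4K)$.
\item[(b)] For each $K>110$ and all sufficiently large $n$, we have $d(n,K)>n^{1-110/K}$.
\end{enumerate}
\end{theorem}

Part (b) applies all the more to the class of all simple trees. Thus one ordering and its reverse identify every law, while $n^{1-\varepsilon}$ independent orderings do not. Part (a), on the other hand, uses the outgroup, and we have not proved a linear bound without one.

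\begin{cor}\label{cor:nofinite}
For every $d$ there are two random measured real trees with mutually singular laws for which the length sequences of $d$ independent infinite samples have the same joint law.
\end{cor}

Theorems~\ref{thm:two} and~\ref{thm:set} are proved in Section~\ref{sec:two}, Theorem~\ref{thm:real} in Section~\ref{sec:real}, and Theorem~\ref{thm:indep} and its corollary in Section~\ref{sec:indep}. Section~\ref{sec:open} lists some open problems.

\section{Two opposite orderings: Proof of Theorems~\ref{thm:two} and~\ref{thm:set}}
\label{sec:two}

\subsection{Labelled trees}
Consider points labelled by $[n]:=\{1,\ldots,n\}$ in a real tree. They need not be leaves or be distinct. The subtree they span is a finite edge-weighted tree whose vertices are the labelled points and the branch points. Each of its edges divides $[n]$ into two nonempty sides, and we name the edge by the side $A$ that does not contain $1$. Let $w_A$ be its length, and put $w_A=0$ if there is no such edge.

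Let $\bW_n$ be the set of nonnegative vectors $w=(w_A)$, indexed by the nonempty subsets of $\{2,\ldots,n\}$, such that any two sets in the support of $w$ are nested or disjoint. It is a closed subset of a Euclidean space. The construction above identifies labelled trees with the elements of $\bW_n$; see \cite{SS03}. Say that $A$ \emph{splits} $S\subseteq[n]$ if $S$ meets both $A$ and its complement. Then
\begin{equation}\label{eq:W}
W(S)=\sum_A w_A\,\ind\{A\text{ splits }S\}.
\end{equation}

Define $F_k$, $B_k$ and $L(w)$ using the ordering $1,\ldots,n$. The map $L$ is linear, and $F_n=\sum_Aw_A$. Permutations of $[n]$ act on $\bW_n$ by relabelling, which permutes the coordinates. A measure on $\bW_n$ is \emph{exchangeable} if it is invariant under this action.

Labelling the leaves of a random tree uniformly at random gives an exchangeable law on $\bW_n$. Hence Theorem~\ref{thm:two} is contained in the following result.

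\begin{prop}\label{prop:exch}
An exchangeable probability measure on $\bW_n$ is determined by its image under $L$.
\end{prop}

\subsection{Planar labellings}
An \emph{interval} is a nonempty set of consecutive integers in $\{2,\ldots,n\}$. It is \emph{terminal} if it contains $n$. Put
\[
\eta(w):=\sum_{A\text{ not an interval}}w_A,
\]
and call $w$ \emph{planar} if $\eta(w)=0$.

For any $A$, let $i(A):=\min A$, and let $j(A)$ be the largest label on the opposite side of $A$ from $n$. Then $A$ splits $\{1,\ldots,k\}$ if and only if $k\ge i(A)$, and it splits $\{k,\ldots,n\}$ if and only if $k\le j(A)$. If $A$ is a terminal interval, then $j(A)=i(A)-1$. For every other $A$ we have $i(A)\le j(A)$. In that case we call $A$ \emph{nonterminal}, and call the real segment $H(A):=[i(A),j(A)]$ its \emph{hull}.

Define a step function $g$ on the real segment $[1,n]$ by
\[
g(k):=F_k+B_k-F_n,\qquad
g(x):=F_k+B_{k+1}-F_n\quad(k<x<k+1),
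\]
for integers $k$. It depends only on $L(w)$. Computing the contribution of each $A$ from \eqref{eq:W} gives
\begin{equation}\label{eq:g}
g=\sum_{A\text{ nonterminal}}w_A\ind_{H(A)}
-\sum_{k=1}^{n-1}w_{\{k+1,\ldots,n\}}\ind_{(k,k+1)}.
\end{equation}
Set
\begin{equation}\label{eq:Lambda}
\Lambda(w):=\sum_{k=1}^n g(k)=\sum_Aw_A\bigl(j(A)-i(A)+1\bigr)\ge0.
\end{equation}
This too depends only on $L(w)$.

\begin{lemma}\label{lem:relabel}
Every $w\in\bW_n$ has a relabelling $\tilde w$ with
$\Lambda(\tilde w)\le\Lambda(w)-\eta(w)$.
\end{lemma}

\begin{proof}
The sets in the support of $w$ are nested or disjoint. We can therefore reorder $\{2,\ldots,n\}$ so that all of them become intervals and $n$ remains last: list the maximal sets and the uncovered labels in blocks, put the block containing $n$ last, and repeat inside each block. Let $\tilde w$ be the result, with the label $1$ left in place.

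Compare the coefficients in \eqref{eq:Lambda}. If $n\in A$, the new coefficient is $0$. The old one is nonnegative, and is at least $1$ unless $A$ was an interval. If $n\notin A$, the new coefficient is $\#A$. The old one is $\max A-\min A+1$, which is at least $\#A$, and is at least $\#A+1$ unless $A$ was an interval.
\end{proof}

Write $a^+:=\max(a,0)$ and $h:=g^+$. For an interval $I=\{i,\ldots,j\}$ define
\begin{equation}\label{eq:Omega}
\Omega_I:=
\begin{cases}
\bigl(-g(i-\tfrac12)\bigr)^+, & j=n,\\[1mm]
\Bigl(\min\limits_{[i,j]}h-\max\bigl\{h(i-\tfrac12),\,h(j+\tfrac12)\bigr\}\Bigr)^+, & j<n.
\end{cases}
\end{equation}
Each $\Omega_I$ is a continuous function of $L(w)$.

\begin{lemma}\label{lem:Omega}
For every $w\in\bW_n$ and every interval $I$ we have $\Omega_I\ge w_I$. If $w$ is planar, then $\Omega_I=w_I$.
\end{lemma}

\begin{proof}
First let $I=\{k+1,\ldots,n\}$. If $w_I=0$, then $g(k+\frac12)\ge0$ by \eqref{eq:g}. Suppose that $w_I>0$, and let $A$ be nonterminal and in the support. If $A\subseteq I$, then $i(A)\ge k+1$. If $A\supseteq I$ or $A\cap I=\emptyset$, then $j(A)\le k$. So $H(A)$ misses $(k,k+1)$, and $g(k+\frac12)=-w_I$. In both cases $\Omega_I=w_I$. We have also shown that the two sums in \eqref{eq:g} are never positive at the same point, so that
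\begin{equation}\label{eq:h}
h=\sum_{A\text{ nonterminal}}w_A\ind_{H(A)}.
\end{equation}

Now let $I=\{i,\ldots,j\}$ with $j<n$. For the inequality we may assume $w_I>0$. Let $A$ be a nonterminal set in the support whose hull contains $i-\frac12$ or $j+\frac12$. Then $H(A)$ meets $[i,j]$. Also $A\not\subseteq I$, so $I$ lies entirely on one side of $A$. The labels $i(A)-1$ and $i(A)$ lie on opposite sides of $A$, as do $j(A)$ and $j(A)+1$. Hence $i(A)\notin(i,j]$ and $j(A)\notin[i,j)$, and it follows that $H(A)\supseteq[i,j]$. The hull of $I$ itself is $[i,j]$. Therefore \eqref{eq:h} gives
\[
\min_{[i,j]}h\ \ge\ w_I+\max\bigl\{h(i-\tfrac12),\,h(j+\tfrac12)\bigr\},
\]
that is, $\Omega_I\ge w_I$.

Finally, suppose that $w$ is planar, and allow $w_I=0$. The hulls of the nonterminal sets in the support are now distinct closed segments, any two of which are nested or disjoint. Among those that do not contain $[i,j]$, the maximal ones are pairwise disjoint, so they cannot cover the connected set $[i,j]$. Evaluating $h$ at an uncovered point gives $\min_{[i,j]}h\le w_I+c$, where $c$ is the total weight of the hulls that strictly contain $[i,j]$. These hulls form a chain, so either all of them contain $i-\frac12$ or all of them contain $j+\frac12$. Thus $c\le\max\{h(i-\frac12),h(j+\frac12)\}$, and $\Omega_I\le w_I$.
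\end{proof}

Let $M\subseteq\bW_n$ be the closed set of those $w$ that minimize $\Lambda$ among their relabellings. Every $w$ has a relabelling in $M$, and by Lemma~\ref{lem:relabel} every element of $M$ is planar.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
We have $\Lambda=\sum_k(F_k+B_k)-nF_n$, and $F_n$ does not depend on the ordering. A minimizing value of the sequence therefore comes from a labelling $w\in M$. This labelling is planar, so by Lemma~\ref{lem:Omega} its edge lengths are given by \eqref{eq:Omega}.
\end{proof}

\subsection{There is no infinite descent}
A tree $u\in M$ may share its two-sided sequence with a tree $v\notin M$. If we relabel $v$ so that it lies in $M$, the same thing may happen again. The value of $\Lambda$ falls at each step, but possibly by smaller and smaller amounts. The next lemma shows that the process nevertheless stops.

\begin{lemma}\label{lem:descent}
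There are no infinite sequences $u_0,u_1,\ldots\in M$ and $v_0,v_1,\ldots\in\bW_n\setminus M$ such that, for every $m$, $L(v_m)=L(u_m)$ and $u_{m+1}$ is a relabelling of $v_m$.
\end{lemma}

\begin{proof}
Suppose that such sequences exist. If $v_m$ were planar, Lemma~\ref{lem:Omega} would give $v_m=u_m\in M$. Hence $\eta_m:=\eta(v_m)>0$. By Lemma~\ref{lem:relabel},
\[
0\le\Lambda(u_{m+1})\le\Lambda(v_m)-\eta_m=\Lambda(u_m)-\eta_m,
\]
so $\sum_m\eta_m<\infty$.

All the $u_m$ and $v_m$ have the same total weight, which is positive. By Lemma~\ref{lem:Omega},
\begin{equation}\label{eq:dominate}
(u_m)_I\ge(v_m)_I\quad\text{for every interval }I,
\end{equation}
while $u_m$ vanishes off the intervals. It follows that $\|u_m-v_m\|_1=2\eta_m$.

Let $s_m$ be the vector of coordinates of $u_m$ sorted in decreasing order. Then $s_{m+1}$ is also the sorted vector of $v_m$. Sorting does not increase $\ell^1$ distances, so $\|s_{m+1}-s_m\|_1\le2\eta_m$, and $s_m$ converges to a vector $s$. Let $q\ge1$ be the number of positive entries of $s$. Let $\tau_m$ be the sum of the entries of $s_m$ after the first $q$. Then $\tau_m\to0$.

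For all large $m$, each of the $q$ largest coordinates of $v_m$ exceeds $\eta_m$, and so is indexed by an interval. This has two consequences. First, $\eta_m\le\tau_{m+1}$. Second, by \eqref{eq:dominate}, the sum of the $q$ largest coordinates of $u_m$ is at least the corresponding sum for $v_m$. Since the totals agree, $\tau_m\le\tau_{m+1}$. So the sequence $(\tau_m)$ is eventually positive and nondecreasing, which contradicts $\tau_m\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exch}]
Let $\lambda$ be the difference of two exchangeable probability measures with the same image under $L$. Suppose that its total variation measure $\alpha:=|\lambda|$ is not zero. The measure $\alpha$ is exchangeable, and the relabellings of $M$ cover $\bW_n$, so $\alpha(M)>0$.

Write $L_*$ for the push-forward. We have $L_*(\lambda|_M)=-L_*(\lambda|_{M^c})$. By Lemma~\ref{lem:Omega}, the restriction of $L$ to $M$ has a continuous left inverse, so there is no cancellation in $L_*(\lambda|_M)$. Therefore
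\begin{equation}\label{eq:ac}
L_*(\alpha|_M)=\bigl|L_*(\lambda|_M)\bigr|
=\bigl|L_*(\lambda|_{M^c})\bigr|\le L_*(\alpha|_{M^c}).
\end{equation}

Let $\kappa(\ell,\cdot)$ be a disintegration of $\alpha|_{M^c}$ with respect to $L$. For $L_*(\alpha|_{M^c})$-almost every $\ell$, it is a probability measure concentrated on $M^c\cap L^{-1}(\ell)$. We construct random trees $U_m$ and $V_m$ as follows.
\begin{itemize}
\item $U_0$ has law $\alpha|_M/\alpha(M)$.
\item Given $U_m$, the tree $V_m$ has law $\kappa(L(U_m),\cdot)$.
\item $U_{m+1}$ is the first relabelling of $V_m$ that lies in $M$, for a fixed enumeration of the permutations.
\end{itemize}

Suppose that the law of $U_m$ is absolutely continuous with respect to $\alpha|_M$, as it is for $m=0$. By \eqref{eq:ac}, the law of $L(U_m)$ is absolutely continuous with respect to $L_*(\alpha|_{M^c})$. Hence $V_m\notin M$ and $L(V_m)=L(U_m)$ almost surely, and the law of $V_m$ is absolutely continuous with respect to $\alpha$. Since $\alpha$ is exchangeable, the law of $U_{m+1}$ is absolutely continuous with respect to $\alpha|_M$.

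By induction, the sequences $(U_m)$ and $(V_m)$ almost surely have the properties forbidden by Lemma~\ref{lem:descent}. Thus $\lambda=0$.
\end{proof}

\section{Random real trees: Proof of Theorem~\ref{thm:real}}
\label{sec:real}

We use the following known result \cite{GPW09,DGP,Loh}. For a random metric measure space $\cX$, let $R_n(\cX)$ be the matrix of distances between $n$ conditionally independent samples from its measure. Then the laws of $R_n(\cX)$, $n\ge2$, determine the law of $\cX$. Moreover, random metric measure spaces $\cX_m$ converge in distribution to a given $\cX$ in the Gromov-weak topology if and only if $R_n(\cX_m)$ converges in distribution to $R_n(\cX)$ for every $n$.

The vector $w\in\bW_n$ and the matrix $r(a,b)=W(\{a,b\})$ are continuous functions of each other. One direction is \eqref{eq:W}. The other is Buneman's formula (see \cite{SS03}),
\[
w_A=\tfrac12\Bigl(\min_{a,a'\in A,\ b,b'\notin A}
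\bigl[r(a,b)+r(a',b')-r(a,a')-r(b,b')\bigr]\Bigr)^+ .
\]
For measured real trees we may therefore replace $R_n(\cX)$ by the labelled tree $w_n(\cX)\in\bW_n$ spanned by the samples. Its law is exchangeable, and $L_n(\cX)=L(w_n(\cX))$.

\begin{proof}
Part (a) is now immediate from Proposition~\ref{prop:exch}. The ``only if'' statement in (b) follows from the continuity of $L$.

Conversely, fix $n$ and suppose that $L_n(\cX_m)$ converges in distribution to $L_n(\cX)$. The coordinates of $w_n(\cX_m)$ are nonnegative and sum to $F_n$, so the laws of the $w_n(\cX_m)$ are tight. Any subsequential limit is an exchangeable probability measure on the closed set $\bW_n$, and its image under $L$ is the law of $L_n(\cX)$. By Proposition~\ref{prop:exch}, that limit is the law of $w_n(\cX)$.
\end{proof}

Proposition~\ref{prop:exch} also applies when lengths are observed through mutations. In the infinite-sites model, mutations fall on the genealogy of $n$ individuals as a Poisson process of unit rate. The number of \emph{segregating sites} of a subsample is the number of mutations on the subtree that it spans. For ultrametric genealogies, Lin \cite[Corollary 5.8]{LinA} showed that the counts in nested subsamples determine the law of the genealogy. With two-sided counts, no molecular clock is required.

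\begin{cor}\label{cor:sites}
The law of an exchangeable random element $w$ of $\bW_n$ is determined by the joint law of the numbers of segregating sites of the subsamples $\{1,\ldots,k\}$ and $\{k,\ldots,n\}$, $1\le k\le n$.
\end{cor}

\begin{proof}
Let $N_A$ be the number of mutations on the edge $A$. Then $N=(N_A)$ is an exchangeable random element of $\bW_n$, and the observed counts are $L(N)$. By Proposition~\ref{prop:exch} they determine the law of $N$. For $\theta_A\in[0,1]$ we have
\[
\bE\prod_A(1-\theta_A)^{N_A}=\bE\exp\Bigl(-\sum_A\theta_Aw_A\Bigr),
\]
and these values of the Laplace transform determine the law of $w$.
\end{proof}

\section{Independent orderings: Proof of Theorem~\ref{thm:indep}}
\label{sec:indep}

The joint law of $d$ independent length sequences of a random tree $\cT$ is $\bE[\nu_\cT^{\otimes d}]$. In any linear relation among probability measures the coefficients sum to zero, so the positive and negative parts of a nontrivial relation can be normalized to give two laws with disjoint supports. Hence $d(n,K)$ is the least $d$ for which the measures $\nu_\TT^{\otimes d}$, $\TT\in\bT(n,K)$, are linearly independent.

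A \emph{planted tree} is a simple edge-weighted tree with a distinguished leaf $\rho$, its \emph{root}. The edge at $\rho$ is the \emph{stem}, and the other leaves are \emph{tips}. A planted tree is either a single edge or has the form
\[
\BB=[a;\BB_1,\ldots,\BB_r],\qquad r\ge2.
\]
This denotes the tree obtained by identifying the roots of the planted trees $\BB_1,\ldots,\BB_r$, called its \emph{branches}, and attaching a stem of length $a$ at that point. We regard each element of $\bT(n,K)$ as planted at its outgroup.

\subsection{The upper bound}
For a planted tree with integer edge lengths, put
\[
Z_\BB(x,t):=\sum_{S}x^{\#S}\,t^{W(S\cup\{\rho\})},
\]
where $S$ ranges over the sets of tips. If the stem has length $a$, then
\begin{equation}\label{eq:rec}
Z_\BB=1+t^a(\Pi-1),
\end{equation}
where $\Pi=1+x$ for a single edge and $\Pi=\prod_iZ_{\BB_i}$ otherwise. Burghart \cite{Bur} proved that this polynomial is irreducible and determines the tree in characteristic zero. We need the same facts modulo a small prime, since then each coefficient takes only a few values.

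\begin{lemma}\label{lem:modp}
Let $p>K$ be prime. A planted tree $\BB$ with edge lengths in $\{1,\ldots,K\}$ is determined, among such trees, by the image of $Z_\BB$ in $\bF_p[x,t]$.
\end{lemma}

\begin{proof}
Suppose that $\BB$ has $m$ tips and a stem of length $a$. As a polynomial in $x$, $Z_\BB$ has degree $m$, constant term $1$, and leading coefficient a power of $t$. Also $Z_\BB(x,1)=(1+x)^m$. We claim that
\begin{equation}\label{eq:eis}
Z_\BB(-1,t)\equiv-a(t-1)\pmod{(t-1)^2}.
\end{equation}
For a single edge, $\Pi(-1,t)=0$. Otherwise $\Pi(-1,t)$ is a product of at least two factors that vanish at $t=1$. In either case \eqref{eq:rec} gives $Z_\BB(-1,t)\equiv1-t^a$, which proves the claim.

Now work over $\bF_p$, and regard $Z_\BB$ as a polynomial in $1+x$ with coefficients in $\bF_p[t]$. Since $p\nmid a$, it satisfies Eisenstein's criterion at the prime $t-1$. It is primitive because $Z_\BB(0,t)=1$. Hence it is irreducible in $\bF_p[x,t]$.

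By \eqref{eq:eis}, the polynomial determines $a$ modulo $p$, and therefore $a$. If $m=1$ we are done. Otherwise \eqref{eq:rec} gives $\Pi$. The irreducible factors of $\Pi$, normalized to have constant term $1$, are the $Z_{\BB_i}$. Induction on $m$ completes the proof.
\end{proof}

The next lemma is a standard halving argument.

\begin{lemma}\label{lem:halve}
For every nonempty set $Y\subseteq\bF_p^N$ there is a polynomial of degree at most $(p-1)\log_2\#Y$ that is nonzero at exactly one point of $Y$.
\end{lemma}

\begin{proof}
If $\#Y=1$, take the constant $1$. Otherwise some coordinate $y_i$ is not constant on $Y$. It takes some value $c$ on a nonempty subset $Y'=\{y\in Y:y_i=c\}$ with $\#Y'\le\#Y/2$. Multiply the polynomial obtained by induction for $Y'$ by $\prod_{b\ne c}(y_i-b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(a)]
We first check that every coefficient of $Z_\TT$ is a linear function of $\nu_\TT$. The increment $F_n-F_{n-1}$ is the pendant length of the last leaf, so it equals $K$ exactly when the outgroup comes last. For $1\le k\le n-1$, the coefficient of $x^kt^\ell$ counts the sets of $k+1$ leaves that contain the outgroup and span length $\ell$. It therefore equals
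\[
\binom n{k+1}\bP\{F_{k+1}=\ell\}
-n\binom{n-1}{k+1}\bP\{F_{k+1}=\ell,\ F_n-F_{n-1}=K\}.
\]
Let $z_\TT$ be the integer vector of these coefficients. Any polynomial of degree at most $d$ in $z_\TT$ is then a linear function of $\nu_\TT^{\otimes d}$.

Choose a prime $p$ with $K<p\le2K$, and put $d:=\lfloor4Kn\log_2(4K)\rfloor$. A tree in $\bT(n,K)$ has at most $2n-3$ edges, and there are at most $4^e$ rooted plane trees with $e$ edges. So $\#\bT(n,K)\le(4K)^{2n}$.

Suppose that $\sum_\TT c_\TT\,\nu_\TT^{\otimes d}=0$ is a nontrivial relation. All the probabilities are rational, so we may take the $c_\TT$ to be integers with greatest common divisor $1$. By Lemma~\ref{lem:modp}, the vectors $z_\TT$ are distinct modulo $p$. Apply Lemma~\ref{lem:halve} to those with $p\nmid c_\TT$, and lift the result to a polynomial $Q$ with integer coefficients and degree at most $d$. The relation gives
\[
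\sum_\TT c_\TT\,Q(z_\TT)=0.
\]
Exactly one term of this sum is not divisible by $p$, a contradiction.
\end{proof}

\subsection{The lower bound}
We construct many trees whose laws span a space of small dimension. The law $\nu_\BB$ does not behave well when trees are joined, so we refine it slightly.

Take an ordering of all the leaves of a planted tree $\BB$, including its root. Its \emph{record} consists of the number of tips that precede the root, together with the lengths of the subtrees spanned by all the initial segments. The \emph{profile} $P(\BB)$ is the formal sum of the records of all orderings, in the real vector space that has the records as a basis. Among trees with a given number of leaves, $\nu_\BB$ is a linear function of $P(\BB)$.

\begin{lemma}\label{lem:multi}
Fix $a$ and the number of tips of each of $\BB_1,\ldots,\BB_r$. Then $P([a;\BB_1,\ldots,\BB_r])$ is a multilinear function of $P(\BB_1),\ldots,P(\BB_r)$.
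\end{lemma}

\begin{proof}
An ordering of the leaves of $[a;\BB_1,\ldots,\BB_r]$ is given by a \emph{pattern} and an ordering of the tips of each $\BB_i$. The pattern specifies the number $k$ of tips that precede the root, and the branch to which each successive tip belongs. Fix a pattern. Let $\BB_c$ be the branch of the first tip, let $b$ be the length of the initial run of tips from $\BB_c$, and put $k':=\min(k,b)$. Extend the ordering of the tips of $\BB_c$ by inserting its root after $k'$ tips. In every other branch, put the root first.

Consider an initial segment of the whole ordering. If it consists only of tips of $\BB_c$, it has at most $k'$ elements, and its length appears in the record of $\BB_c$. If it consists of the root alone, its length is zero. Any other initial segment contains at least $k'$ tips of $\BB_c$. Its length is the sum over $i$ of the lengths spanned by its tips in $\BB_i$ together with the root of $\BB_i$, plus $a$ if it contains the root of the whole tree. Each of these summands appears in the record of the corresponding branch.

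Thus, for a fixed pattern, the record of the whole ordering is a fixed function of $r$ records with prescribed root positions. Extend this function multilinearly, with value zero when a root position is not the prescribed one, and sum over the patterns.
\end{proof}

\begin{cor}\label{cor:dim}
Let $\mathcal B$ be a family of planted trees, all with the same number of tips, whose profiles span a space of dimension at most $D$. Consider the planted trees that have a given stem length, $r$ branches chosen from $\mathcal B$ with repetition allowed, and a given collection of further branches. Their profiles span a space of dimension at most $(r+1)^D$.
\end{cor}

\begin{proof}
The tree does not depend on the order of the $r$ chosen branches, so we may symmetrize the multilinear map in those arguments. It then factors through the $r$th symmetric power of a space of dimension at most $D$. That power has dimension at most $\binom{r+D-1}{r}\le(r+1)^D$.
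\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(b)]
Fix $K>110$, put $J:=K-1$, and let $n$ be large. We build the trees in three stages.

\emph{First stage.} Take all planted trees with two tips and edge lengths in $\{1,\ldots,J\}$. There are $A:=J^2(J+1)/2$ of them. A record of such a tree is determined by one of three root positions, a distance at most $2J$, and a total length at most $3J$. So their profiles span a space of dimension at most $D:=18J^2$.

\emph{Second stage.} Put $m:=\lceil n^{3/(A-1)}\rceil\ge2$. Take all planted trees with a stem of length $1$ and $m$ branches from the first stage. Each has $2m$ tips. For large $n$, their number is
\[
A':=\binom{m+A-1}{A-1}\ge\frac{n^3}{(A-1)!}\ge n^2.
\]
By Corollary~\ref{cor:dim}, their profiles span a space of dimension at most $D':=(m+1)^D$.

\emph{Third stage.} Put $r:=\lfloor(n-1)/(2m)\rfloor$, which is at least $2$ for large $n$. Take all planted trees with a stem of length $K$, with $r$ branches from the second stage, and with $n-1-2mr$ further branches that are single edges of length $1$. These trees lie in $\bT(n,K)$, with the root as outgroup. Different multisets of branches give nonisomorphic trees, so their number is at least $(A')^r/r!\ge n^r$.

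By Corollary~\ref{cor:dim}, the laws $\nu_\TT$ of the third-stage trees span a space of dimension at most $(r+1)^{D'}\le n^{D'}$. The measures $\nu_\TT^{\otimes d}$ therefore lie in a space of dimension at most $n^{dD'}$, and they are linearly dependent whenever $d<r/D'$. For some $c_K>0$,
\[
\frac r{D'}\ge c_K\,n^{1-3(D+1)/(A-1)}.
\]
Since $A-1\ge J^3/2$ and $K>110$,
\[
\frac{3(D+1)}{A-1}\le\frac{108J^2+6}{J^3}\le\frac{109}{K-1}<\frac{110}K.
\]
Hence, for large $n$, the measures are dependent for every $d\le n^{1-110/K}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nofinite}]
By Theorem~\ref{thm:indep}(b), for suitable $n$ and $K$ there are two laws on $\bT(n,K)$ with disjoint supports and the same value of $\bE[\nu_\cT^{\otimes d}]$. Regard each tree as a real tree with the uniform measure on its leaves. Nonisomorphic simple trees give different metric measure spaces. In an infinite sample with replacement, the order in which the leaves first appear is uniform and independent of the times at which they first appear, and the law of those times depends only on $n$. So the joint law of $d$ infinite length sequences depends only on $\bE[\nu_\cT^{\otimes d}]$.
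\end{proof}

\begin{rem}
Subdividing every edge into edges of length $1$ changes none of the length sequences. The lower bound therefore also holds for combinatorial trees in which vertices of degree two are allowed, the second class considered in \cite{EL}.
\end{rem}

\section{Open problems}
\label{sec:open}

The outgroup was used in the proof of Theorem~\ref{thm:indep}(a) only to make $Z_\TT$ a linear function of $\nu_\TT$. The same argument would work with any collection of integer-valued linear functions of $\nu_\TT$ that separates trees modulo a small prime.

\begin{question}
Do $O(n)$ independent orderings determine the law of every random simple tree with $n$ leaves and bounded integer edge lengths? Do polynomially many suffice when the edge lengths are arbitrary?
\end{question}

The examples in Corollary~\ref{cor:nofinite} are finite trees, and their construction relies on coincidences among sums of edge lengths. The familiar continuum trees have dense branch points and may behave differently.

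\begin{question}
Is the Brownian continuum random tree determined, among all random measured real trees, by the law of its forward length sequence alone?
\end{question}

Finally, our proof of Proposition~\ref{prop:exch} gives no modulus of continuity.

\begin{question}
For trees with $n$ leaves and total length at most $1$, is the Wasserstein distance between two exchangeable laws on $\bW_n$ bounded by a constant, depending on $n$, times the Wasserstein distance between the laws of their two-sided length sequences?
\end{question}

\end{document}
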